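# Beyond the Gallager Bound for MIMO Channels: Large-$N$ Achievability and Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest error probability of the coherent Rayleigh block-fading MIMO channel when the blocklength and both antenna numbers grow in proportion. Karadimitrakis, Moustakas and Couillet computed a Gallager exponent for this regime with Gaussian inputs. We prove that a strictly larger exponent is achievable at every rate below the ergodic rate. On an interval of rates ending at the ergodic rate, we then determine the optimal error probability up to a constant factor: random coding with a unitarily invariant input meets the minimax converse. This interval extends down to zero rate as the ratio of blocklength to antenna number grows. Finally, we find the exact dispersion and moderate deviations of optimal codes, closing the gap left by Hoydis, Couillet and Piantanida.

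**Index Terms:** Error exponent, Gallager bound, sphere packing, dispersion, MIMO, random matrices.

## I. Introduction

When the blocklength $T$ of a fading link is comparable to the numbers $N$ and $K$ of transmit and receive antennas, both fading and noise contribute to decoding errors. The standard tool for bounding their joint effect is Gallager's random coding bound [2], which Shin and Win [3] evaluated for Gaussian inputs in finite dimensions. Karadimitrakis, Moustakas and Couillet [1] let $N,K,T$ grow proportionally and obtained an explicit exponent $E(r)$ on the scale $N^2$. Theirs is an achievability result, and it leaves open how well the best codes perform.

Close to the ergodic rate, Hoydis, Couillet and Piantanida [4] placed the optimal error probability between two Gaussian tails with different variances. Above that rate their lower bound is $1/2$. Bounds of the same type are known for Rayleigh-product channels [5]. Recently, Xu and Zhao [6] obtained matching bounds for one transmit antenna, a growing receive array and sufficiently long blocks.

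For the scalar Gaussian channel, random coding is optimal within a constant factor above the critical rate [7]. For general channels, Elkayam and Feder [9] expressed the random coding bound and the minimax converse of [8] through the law of the pairwise error probability. For a given input law, the two agree within a constant factor unless the random coding exponent has slope close to $-1$. That alternative has to be excluded channel by channel.

In this paper we prove three results for the regime of [1].

1. The exponent $E(r)$ is strictly below the optimal exponent at every rate $0<r<r_{erg}$ (Theorem 1).
2. Above a rate $r_c<r_{erg}$, the optimal error probability equals a sphere-packing quantity up to a factor independent of $N$ (Theorem 2).
3. The upper bound of [4] is exact on both sides of $r_{erg}$, and the same variance governs moderate deviations (Theorem 3).

The characterization in Theorem 2 still contains an optimization over the singular values of the input. We do not evaluate its large-$N$ limit at a fixed rate, and we do not identify the smallest possible $r_c$.

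### A. Outline and Notations

Section II gives the model and the first two theorems. Section III compares them with earlier bounds and treats rates near $r_{erg}$. Section IV concludes, and the proofs are in the appendices.

We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_{op}$ for the operator norm and $\Phi$ for the standard normal distribution function. A standard Gaussian matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. Unspecified constants do not depend on $N$.

## II. Problem Formulation and Results

### A. Channel Model and Capacity

A codeword $X=(X_1,\dots,X_Q)$, with $X_q\in\mathbb C^{N\times\tau}$, spans $Q$ fading blocks, so that $T=Q\tau$. The output is
$$Y_q=H_qX_q+\sigma W_q,\qquad q=1,\dots,Q,$$
where $\sqrt N H_q\in\mathbb C^{K\times N}$ and $W_q\in\mathbb C^{K\times \tau}$ are independent standard Gaussian matrices. Only the receiver knows $H$. We abbreviate the model as $Y=HX+\sigma W$ and denote its density by $f(Y|X,H)$. Codewords lie in $\mathcal B=\{\|X\|^2\le NT\}$.

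As $N\to\infty$ we keep $Q$, $\sigma$, $\alpha=T/N$ and $\beta=K/N$ fixed, and we put $a=\alpha/Q=\tau/N$. Let $\epsilon_N(r)$ be the least average error probability of a code with $M=\lceil e^{NTr}\rceil$ words. Let $\underline E(r)$ and $\overline E(r)$ be the lower and upper limits of $-N^{-2}\log\epsilon_N(r)$.

With $\mu_0$ the limiting (Marčenko–Pastur) eigenvalue law of $H_q^\dagger H_q$, set
$$r_{erg}=\int\log\Big(1+\frac x{\sigma^2}\Big)d\mu_0,\qquad g=\int\frac{x\,d\mu_0}{x+\sigma^2},\qquad g_2=\int\frac{x^2\,d\mu_0}{(x+\sigma^2)^2}.$$
It is known [11], [4] that $C_q=\log\det(I+H_q^\dagger H_q/\sigma^2)$ satisfies
$$\mathbb E\,C_q=Nr_{erg}+O(1/N),\qquad \operatorname{Var}C_q\to v_\infty=-\log(1-g^2/\beta).\tag{1}$$

For $\beta\ge1$, the empirical eigenvalue law of $H_q^\dagger H_q$ obeys a large deviation principle at speed $N^2$ [12]. Its rate function is
$$I[\mu]=-\iint\log|x-y|\,d\mu(x)d\mu(y)+\int\big(x-(\beta-1)\log x\big)d\mu-c_\beta,$$
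normalized by $I[\mu_0]=0$. It is strictly convex, has compact level sets, and is infinite on measures with atoms. For a continuous function $h(x)$ that is bounded below, write
$$\mathcal F[h]=\min_\mu\Big\{I[\mu]+\int h\,d\mu\Big\}.$$

### B. Gallager Exponent for Determinant-Weighted Inputs

For $\rho\in[0,1]$, $s<1$ and $t\ge0$, put $\bar a=\min(a,1)$ and
$$z=(1+\rho)(1-s)\sigma^2,\qquad c(x)=\frac1{1-s}\Big(1-\frac{\rho}{1+\rho}\,\frac{x}{x+z}\Big),$$
$$\Lambda(t)=\int_{|a-1|}^{|a-1|+\bar a}\big[(y+t)\log(y+t)-y\log y-t\big]dy,$$
$$\chi(t)=(a+\bar at)\log(1+\bar at/a)-\bar at .$$
Define
$$\begin{aligned}e(\rho,s,t)={}&\mathcal F\big[a\rho\log(1+x/z)-(1+\rho)t\log c(x)\big]+a(1+\rho)\big(s+\log(1-s)\big)\\&+(1+\rho)\big(\Lambda(t)-\chi(t)\big)-\Lambda\big((1+\rho)t\big).\end{aligned}\tag{2}$$
The exponent of [1, Theorem 1] is the case $t=0$:
$$E(r)=\max_{\rho\in[0,1],\,s\in[0,1)}\{Q\,e(\rho,s,0)-\alpha\rho r\}.\tag{3}$$

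**Theorem 1.** *Let $\beta\ge1$, as in [1]. For all $\alpha,\sigma,Q$ and all $0<r<r_{erg}$, we have $\underline E(r)>E(r)$. If $a\ge1$, then more precisely*
$$\underline E(r)\ \ge\ \sup_{\rho\in[0,1],\,s<1,\,t\ge0}\{Q\,e(\rho,s,t)-\alpha\rho r\}\ >\ E(r).\tag{4}$$

The proof is in Appendix A, which also gives the variant of (4) for $a<1$.

**Remark 1.** For $a\geq 1$, the input behind (4) has density proportional to $\det(X_qX_q^\dagger)^{tN}$ on a thin power shell. It is a version of the induced Ginibre ensemble [14]. The codewords that dominate the Gaussian bound (3) have covariance $c(H_q^\dagger H_q)$, so they put less power into the strong channel modes. The determinant weight suppresses such unbalanced codewords without any knowledge of $H$.

### C. Optimal Error Probability above a Critical Rate

Call a law $P$ on $\mathcal B$ *invariant* if it is unchanged by $X_q\mapsto U_qX_qV_q$ for all unitary $U_q,V_q$. Such a law is determined by the distribution of the singular values. For independent $X,\bar X\sim P$, with $X$ transmitted, define
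$$p=\mathbb P\big(\|Y-H\bar X\|\le\|Y-HX\|\ \big|\ X,H,Y\big),$$
$$\mathsf{SP}(P)=\mathbb P(p>2/M),\qquad \mathsf{RCU}(P)=\mathbb E\min(1,Mp).$$
The second quantity bounds the mean error probability of a code with independent words drawn from $P$ [8, Theorem 16].

**Theorem 2.** *For all $\alpha,\beta,\sigma,Q$ there are $r_c<r_{erg}$ and $C<\infty$ with the following property. For each $r\in(r_c,r_{erg})$ and all large $N$, every invariant $P$ satisfies $\mathsf{RCU}(P)\le C\,\mathsf{SP}(P)$. Moreover, with infima over invariant laws,*
$$\tfrac12\inf_P\mathsf{SP}(P)\ \le\ \epsilon_N(r)\ \le\ \inf_P\mathsf{RCU}(P)\ \le\ C\inf_P\mathsf{SP}(P).\tag{5}$$
*For fixed $\beta,\sigma,Q$, one can take $r_c\to0$ as $\alpha\to\infty$.*

The proof is in Appendix C.

**Remark 2.** The first inequality in (5) holds at all rates and is a form of the known minimax converse [8]–[10]. The new one is the last. Although $\epsilon_N(r)$ is exponentially small in $N^2$, (5) fixes it within a constant factor, and hence fixes the subexponential prefactor as well.

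## III. Analysis

### A. Comparison with the Sphere Packing Bound

In [1], a sphere-packing curve is formed by allowing all $\rho\ge0$ in (3). That curve coincides with $E(r)$ at high rates. By Theorem 1 it therefore cannot be read as a converse. Theorem 2 supplies the correct replacement, in which the singular values of the input are optimized.

The proof of Theorem 2 also has an operational consequence. Take any code of rate $r\in(r_c,r_{erg})$, and build a new code by sampling its words independently and rotating each one at random. The mean error probability rises by a factor of at most $2C$. At these rates, therefore, the distribution of singular values is the only feature of a good code that needs to be designed.

### B. Region $r\approx r_{erg}$ and Comparison with [4]

Put
$$v=\frac{v_\infty}{Q}+\frac{2g-g^2}{\alpha}.$$

**Theorem 3.** *Let $\alpha,\beta,\sigma,Q$ be arbitrary, and let $\delta_N\to0$.*

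*(a) If $N\delta_N\to x\in\mathbb R$, then $\epsilon_N(r_{erg}-\delta_N)\to\Phi(-x/\sqrt v)$.*

*(b) If $N\delta_N\to\infty$, then $-\log\epsilon_N(r_{erg}-\delta_N)\sim N^2\delta_N^2/(2v)$.*

The proof is in Appendix D.

For $Q=1$, $\alpha v$ is the larger of the two variances in [4], denoted there by $\theta_+^2$. Part (a) thus shows that the upper bound of [4] is the exact answer at every second-order rate. The smaller variance of [4] corresponds to codewords with $XX^\dagger=TI$. Our proof shows that such codewords can be recognized from the output spectrum, which costs a positive amount of rate.

**Corollary 1.** *As $r\uparrow r_{erg}$, both $\underline E(r)$ and $\overline E(r)$ are asymptotic to $(r_{erg}-r)^2/(2v)$.*

Indeed, if this failed along $r_j\uparrow r_{erg}$, we could choose $N_j$ growing fast enough to contradict (b). Since $E(r)$ has the same quadratic behavior [1, Sec. III-C], it is optimal to second order at $r_{erg}$, although it is not optimal at any fixed rate.

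### C. Dependence on $\alpha$ and Impact of Fading

The bound (4) for $Q$ blocks is $Q$ times the one-block bound at length ratio $\alpha/Q$, as is (3). For fixed $Q$, any given rate in $(0,r_{erg})$ is covered by Theorem 2 once $\alpha$ is large enough. In Theorem 3, additional fading blocks reduce the term $v_\infty/Q$ but leave the finite-length term unchanged.

## IV. Conclusion

We have improved the large-$N$ Gallager exponent at every rate below $r_{erg}$, determined the optimal error probability within a constant factor above $r_c$, and found the exact dispersion. Our value of $r_c$ comes from crude estimates, and we do not claim that it is the true critical rate. It also remains open whether $\underline E(r)=\overline E(r)$ at a fixed rate, and whether this exponent has a closed form.

## Appendix A: Proof of Theorem 1

### A. The Ensemble and Its Gallager Integral

The blocks of a codeword are drawn independently, so we consider one block and drop its index. Let $P_s$ be the law with i.i.d. $\mathcal{CN}(0,1/(1-s))$ entries. Let $D(X)=\det(XX^\dagger/N)$ if $a\ge1$, and $D(X)=\det(X^\dagger X/N)$ otherwise. Put $k=tN$, $\mathcal S=\{N\tau-1\le\|X\|^2\le N\tau\}$, and
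$$dP=Z^{-1}D^k\mathbf 1_{\mathcal S}\,dP_0 .$$

The Bartlett decomposition and Stirling's formula give
$$\int D^k\,dP_0=\prod_{i=1}^{\bar aN}\frac{\Gamma(|\tau-N|+i+k)}{N^k\,\Gamma(|\tau-N|+i)}=e^{N^2\Lambda(t)+o(N^2)}.\tag{6}$$
Under the normalized measure $D^kdP_0$, homogeneity shows that $\|X\|^2$ is Gamma distributed with shape $N\tau+\bar aNk$. Hence $Z=e^{N^2(\Lambda(t)-\chi(t))+o(N^2)}$. Comparing the Gaussian densities on $\mathcal S$ gives
$$dP\le e^{|s|}Z^{-1}e^{-N\tau(s+\log(1-s))}D^k\,dP_s.\tag{7}$$

Gallager's bound [2] is $\epsilon_N(r)\le M^\rho\mathcal G^Q$, where
$$\mathcal G=\mathbb E_H\int\Big(\int f^{1/(1+\rho)}dP\Big)^{1+\rho}dY.$$
Let $\psi(Y)=\int f^{1/(1+\rho)}dP_s$ and $k'=(1+\rho)k$. By Hölder's inequality,
$$\Big(\int D^kf^{1/(1+\rho)}dP_s\Big)^{1+\rho}\le\psi^\rho\int D^{k'}f^{1/(1+\rho)}dP_s.\tag{8}$$

For fixed $H$, the measure $\psi^\rho f^{1/(1+\rho)}dP_s\,dY$ is Gaussian, and it factorizes in the singular bases of $H$. A mode with squared gain $x$ has mass $(1+x/z)^{-\rho}$ per channel use. In that mode, put $u=x/(x+z)$. Given $Y$, the input has variance $(1-u)/(1-s)$, and its conditional mean has variance $u/((1+\rho)(1-s))$. These sum to $c(x)$.

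The integral of the right side of (8) over $Y$ is therefore
$$\det(I+H^\dagger H/z)^{-\rho\tau}\ \mathbb E_G\,D(\mathsf C^{1/2}G)^{k'},\qquad \mathsf C=c(H^\dagger H),\tag{9}$$
with $G$ standard Gaussian.

If $a\ge1$, then $D(\mathsf C^{1/2}G)=D(G)\det\mathsf C$. Combine (6)–(9) and apply the upper bound in Varadhan's lemma [13, Lemma 4.3.6], which holds for lower semicontinuous functionals bounded below. This gives $\mathcal G\le e^{-N^2e(\rho,s,t)+o(N^2)}$, and so the first inequality in (4).

### B. Strict Improvement

Let $\mu_{h_0}$ be the unique minimizer in $\mathcal F[h_0]$. For bounded continuous $h$, the difference $\mathcal F[h_0+th]-\mathcal F[h_0]$ lies between $t\int h\,d\mu_{h_0+th}$ and $t\int h\,d\mu_{h_0}$. Compactness and uniqueness imply $\mu_{h_0+th}\to\mu_{h_0}$ as $t\to0$. Hence
$$\frac d{dt}\mathcal F[h_0+th]\Big|_{t=0}=\int h\,d\mu_{h_0}.\tag{10}$$

Apply (10) at $h_0=0$ to truncations of $\log(1+x/\sigma^2)$. Taking $s=0$ and $\rho$ small in (3) then shows that $E(r)>0$ for $r<r_{erg}$. Since $e(0,s,0)\le0$, a maximizer $(\rho,s)$ in (3) has $\rho>0$.

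Write $\mu^*$ for the minimizer in $\mathcal F[a\rho\log(1+x/z)]$. Because $\mathcal F$ is 1-Lipschitz in the supremum norm, (10) also gives
$$\partial_se(\rho,s,0)=\frac a{1-s}\Big[\rho\int\frac{x\,d\mu^*}{x+z}-(1+\rho)s\Big].$$
This is positive at $s=0$ and negative for $s\ge1/2$. So the maximizer has $0<s<1/2$ and the bracket vanishes there, which says that $\int c\,d\mu^*=1$.

Now $\Lambda'(0)$ is finite and $\chi'(0)=0$. At the maximizer, therefore,
$$\partial_te(\rho,s,0^+)=-(1+\rho)\int\log c\,d\mu^*>0.$$
Jensen's inequality is strict here because $c$ is strictly monotone and $\mu^*$ has no atoms. This proves (4).

### C. The Case $a<1$

Restrict $s$ to $[0,1/2]$, so that $1/2\le c\le2$. Write $G=U(G^\dagger G)^{1/2}$, where $U$ is a uniform $N\times\tau$ isometry independent of $G^\dagger G$. Then $D(\mathsf C^{1/2}G)=D(G)e^{F(U)}$ with $F(U)=\log\det(U^\dagger\mathsf CU)$.

The gradient of $F$ has norm at most $8\sqrt N$. The unitary group satisfies a logarithmic Sobolev inequality with constant $O(1/N)$ [15], so Herbst's argument gives
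$$\log\mathbb Ee^{k'F}\le k'\,\mathbb EF+\omega t^2N^2$$
for an absolute constant $\omega$.

On $[1/2,2]$ we have $\log y\le y-1-(y-1)^2/8$. For $A=\mathsf C-I$, the Haar moments are $\mathbb E\operatorname{tr}U^\dagger AU=a\operatorname{tr}A$ and
$$\mathbb E\operatorname{tr}(U^\dagger AU)^2=\frac{\tau(N\tau-1)\operatorname{tr}A^2+\tau(N-\tau)(\operatorname{tr}A)^2}{N(N^2-1)}\ge(a^2-o(1))\operatorname{tr}A^2 .$$
Thus $\mathbb EF\le\operatorname{tr}\ell(H^\dagger H)+o(N)$, where $\ell=a(c-1)-a^2(c-1)^2/8$.

It follows that the first inequality in (4) holds for $s\in[0,1/2]$ after replacing $\log c$ by $\ell$ in (2) and subtracting $\omega t^2$. At the maximizer of (3), $\int\ell\,d\mu^*<0$, so the derivative in $t$ is again positive. ∎

## Appendix B: The Information Density

The following lemma uses the Stein kernel method of Chatterjee [16].

**Lemma 1.** *Let $h$ be a function of a real standard Gaussian vector $\xi$, with $\|\nabla h\|\le L_1$ and $\|\nabla^2h\|_{op}\le L_2$. Then*
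$$\big|\log\mathbb Ee^{t(h-\mathbb Eh)}-\tfrac12t^2\operatorname{Var}h\big|\le L_1^2L_2|t|^3 .$$

*Proof.* Assume $\mathbb Eh=0$, and let $\lambda(t)=\log\mathbb Ee^{th}\ge0$. With $\xi'$ an independent copy of $\xi$, set
$$\kappa(\xi)=\int_0^1\big\langle\nabla h(\xi),\ \mathbb E_{\xi'}\nabla h(u\xi+\sqrt{1-u^2}\,\xi')\big\rangle\,du .$$
The Gaussian covariance identity reads $\mathbb E[h\phi(h)]=\mathbb E[\kappa\phi'(h)]$. So $\mathbb E\kappa=\operatorname{Var}h$ and $\lambda'(t)=t\,\mathbb E_t\kappa$, where $\mathbb E_t$ refers to the law tilted by $e^{th}$.

Since $|\kappa|\le L_1^2$, the tilted law has relative entropy $t\lambda'-\lambda\le t^2L_1^2$. Since $\kappa$ is $2L_1L_2$-Lipschitz, Gaussian concentration and the entropy inequality give
$$|\mathbb E_t\kappa-\mathbb E\kappa|\le2L_1L_2\sqrt{2t^2L_1^2}\le3L_1^2L_2|t|.$$
Integrating $\lambda'$ completes the proof. ∎

Define $R_q=(H_qH_q^\dagger+\sigma^2)^{-1/2}$, $A_q=R_qH_q$, $\Gamma_q=A_q^\dagger A_q$ and $\Sigma_q=X_qX_q^\dagger$. The whitened output is $\tilde Y_q=R_qY_q=A_qX_q+\sigma R_qW_q$. Let $f_0(Y|H)$ be the output density for a standard Gaussian input. Under $f_0$, the matrices $\tilde Y_q$ are standard Gaussian. For a fixed transmitted $X$,
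$$\imath(X):=\log\frac f{f_0}=\sum_q\big(\tau C_q+\|\tilde Y_q\|^2-\|W_q\|^2\big).$$

Put $b_{q,j}=N^{-1}\operatorname{tr}(\Sigma_q/\tau)^j$. A sequence of inputs in $\mathcal B$ is called *bounded* if $\|X_q\|_{op}\le L\sqrt\tau$ for a constant $L$. It is called *regular* if, in addition, $b_{q,1}\to1$ and $b_{q,2}\to1+1/a$ for every $q$.

**Lemma 2.**

*(i) Uniformly on $\mathcal B$, we have $\operatorname{Var}\imath=O(N^3)$ and $\mathbb E\,\imath=NTr_{erg}-g_N(NT-\|X\|^2)+O(1)$, where $g_N\to g$.*

*(ii) For bounded inputs, $\operatorname{Var}\imath=O(N^2)$, and for $|t|\le1/2$,*
$$\log\mathbb Ee^{t(\imath-\mathbb E\imath)}=\tfrac12t^2\operatorname{Var}\imath+O(|t|^3N^2).$$

*(iii) For regular inputs, $T^{-2}\operatorname{Var}\imath\to v$.*

*Proof.* Condition on $H$ and work in the eigenbasis of $H_qH_q^\dagger$. Up to a constant, $\imath$ is a sum of independent terms $2\sqrt{1-\gamma}\,\mathrm{Re}(\bar xw)-\gamma|w|^2$. Here $\gamma\in[0,1]$ is an eigenvalue of $A_qA_q^\dagger$, $x$ is an entry of $A_qX_q$, and $w\sim\mathcal{CN}(0,1)$. Each term has log moment generating function
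$$-\log(1+t\gamma)+\frac{t^2(1-\gamma)|x|^2}{1+t\gamma}.$$
Summing, we obtain
$$\log\mathbb E_We^{t\imath}=t\,m(H)+\tfrac12t^2u(H)+O(|t|^3N^2),\tag{11}$$
where the conditional mean and variance are
$$m=\sum_q\big[\tau C_q+\operatorname{tr}\Gamma_q(\Sigma_q-\tau I)\big],\qquad u=\sum_q\big[\tau\operatorname{tr}\Gamma_q^2+2\operatorname{tr}(\Gamma_q-\Gamma_q^2)\Sigma_q\big].$$

Write $\Gamma_q=I-\sigma^2J$, with $J=(H_q^\dagger H_q+\sigma^2)^{-1}$. The matrices $J$, $H_qJ$ and $H_qJH_q^\dagger$ have operator norms bounded uniformly in $H_q$. Differentiate with respect to the standard Gaussian variables $\sqrt NH$. On $\mathcal B$ we have $\|\Sigma_q\|\le NT$, and so $\|\nabla m\|=O(N^{3/2})$. For bounded inputs, $m$ and $u$ have gradients of norm $O(N)$ and Hessians of operator norm $O(1)$.

Part (i) follows from the Poincaré inequality, $u=O(N^2)$, (1) and $\mathbb E\Gamma_q=g_NI$. For (ii), apply Lemma 1 to $h=m+tu/2$ in (11), and note that $\operatorname{Var}h=\operatorname{Var}m+O(|t|N^2)$.

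For (iii), condition on the spectrum of $H_q^\dagger H_q$, whose eigenvectors are Haar distributed. The term $\operatorname{tr}\Gamma_q(\Sigma_q-\tau I)$ has conditional mean $\tau(b_{q,1}-1)\operatorname{tr}\Gamma_q$. This has variance $o(N^2)$, because $\operatorname{Var}\operatorname{tr}\Gamma_q=O(1)$. Its conditional variance is $\|\Gamma_q^\circ\|^2\|\Sigma_q^\circ\|^2/(N^2-1)$, where $\circ$ denotes the traceless part. The expectation of that quantity is $N\tau(g_2-g^2)+o(N^2)$.

Finally, $\mathbb Eu=NT(2g-g_2)+o(N^2)$. Adding these contributions and using (1) gives $Q\tau^2v_\infty+NT(2g-g^2)+o(N^2)$. ∎

## Appendix C: Proof of Theorem 2

Throughout this appendix, $\theta=2/M$.

### A. The Converse

Given a code, let $P$ be the law of a uniformly chosen codeword after independent Haar rotations. For each $(Y,H)$, choose the least $\lambda=\lambda(Y,H)\ge0$ with $P\{X:f>\lambda\}\le\theta$. Then $P\{f\ge\lambda\}\ge\theta$.

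The map $(X_q,H_q,Y_q)\mapsto(U_qX_qV_q,H_qU_q^\dagger,Y_qV_q)$ preserves $f$, $\lambda$ and the measure $\mathbb P(dH)dY$. Write $\int$ for integration against this measure. On each decoding region use $f\le(f-\lambda)_++\lambda$. By invariance, the error probability $\epsilon$ of the code satisfies
$$\epsilon\ge\int\mathbb E_P\min(f,\lambda)-\frac1M\int\lambda\ \ge\ \frac12\int\mathbb E_P\min(f,\lambda)\ \ge\ \frac12\mathbb P(f\le\lambda).$$
The middle step uses $\mathbb E_P\min(f,\lambda)\ge\theta\lambda$. Since $f>\lambda$ implies $p\le\theta$, we get $\epsilon\ge\frac12\mathsf{SP}(P)$.

It remains to prove that $\mathsf{RCU}(P)\le C\,\mathsf{SP}(P)$ for every invariant $P$.

### B. A Geometric Inequality

**Lemma 3.** *Let $\gamma$ be the standard Gaussian measure on $\mathbb C^n$, and let $\Pi$ be any probability measure on $\mathbb C^n$. Put $p(w)=\Pi\{\Delta:\|w-\Delta\|\le\|w\|\}$. For $\theta>0$ and $0<\delta\le1$,*
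$$\int\min(1,p/\theta)\,d\gamma\le\frac{\Pi\{\|\Delta\|^2<8\delta n\}}\theta+\frac{37}{\delta^2}\Big(\gamma\{p>\theta\}+e^{-n\delta^2/4}\Big).$$

*Proof.* Call $\Delta$ *far* if $\|\Delta\|^2\ge8\delta n$, and let $p_1\le p$ be the contribution of far points. Set $\kappa=1/(12n)$, $\eta=\delta\kappa$, and
$$\mathcal A=\{p_1\le\theta,\ \|w\|^2\le(1+\delta)n\},\qquad\mathcal N=\{w\in\mathcal A:\ w/(1-\kappa)\notin\mathcal A\}.$$
Chernoff's bound gives $\gamma(\mathcal A^c)\le\gamma\{p>\theta\}+e^{-n\delta^2/4}$. Dilation by $1/(1-\kappa)$ maps $\mathcal N$ into $\mathcal A^c$. It increases volume and lowers the Gaussian density by a factor of at most $e^{12n\kappa}=e$. Hence $\gamma(\mathcal N)\le e\,\gamma(\mathcal A^c)$.

Fix a far $\Delta$. Let $\mathcal H_\Delta=\{\mathrm{Re}\langle w,\Delta\rangle\ge\|\Delta\|^2/2\}$ be its error half-space, and let $\mathcal S=\mathcal A\cap\mathcal H_\Delta$. Consider the expansion about the midpoint,
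$$\phi(w)=w+\eta u,\qquad u=w-\Delta/2,$$
which preserves $\mathcal H_\Delta$. On $\mathcal S$, both $\mathrm{Re}\langle w,u\rangle$ and $\|u\|^2$ are at most $\|w\|^2-\|\Delta\|^2/4\le(1-\delta)n$. So $\phi$ multiplies the Gaussian measure of any subset of $\mathcal S$ by at least
$$(1+\eta)^{2n}e^{-2\eta(1-\delta)n-\eta^2n}\ge e^{2\eta n(\delta-\eta)}\ge e^{\delta^2/12}.\tag{12}$$

We claim that $w\in\mathcal S$ and $w'=\phi(w)\notin\mathcal A$ imply $w\in\mathcal N$. Note that $\|w-w'\|\le\eta\sqrt n$. There are two cases.

- If $\|w'\|^2>(1+\delta)n$, then $\|w\|\ge(1-\kappa)\|w'\|$, so $w/(1-\kappa)\notin\mathcal A$.
- Otherwise $p_1(w')>\theta$. Every far $\Delta'$ with $w'\in\mathcal H_{\Delta'}$ satisfies
$$\mathrm{Re}\langle w,\Delta'\rangle\ge\tfrac12\|\Delta'\|^2-\eta\sqrt n\,\|\Delta'\|\ge\tfrac12(1-\kappa)\|\Delta'\|^2 .$$
Hence $p_1(w/(1-\kappa))\geq p_1(w')>\theta$.

Thus $\phi(\mathcal S\setminus\mathcal N)\subset\mathcal S$, and (12) yields
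$$\gamma(\mathcal S)\le\frac{\gamma(\mathcal N\cap\mathcal H_\Delta)}{1-e^{-\delta^2/12}}\le\frac{13}{\delta^2}\,\gamma(\mathcal N\cap\mathcal H_\Delta).$$
Integrate over far $\Delta$, and use $p_1\le\theta$ on $\mathcal N$:
$$\int_{\mathcal A}\frac{p_1}\theta\,d\gamma\le\frac{13}{\delta^2}\gamma(\mathcal N)\le\frac{13e}{\delta^2}\gamma(\mathcal A^c).$$
Adding $\gamma(\mathcal A^c)$ and the contribution of the points that are not far proves the lemma. ∎

We will apply Lemma 3 conditionally on $(X,H)$, with $n=KT$, $w=W$ and $\Delta=H(\bar X-X)/\sigma$. We must show that its two remainder terms are smaller than $\mathsf{SP}(P)$.

### C. A Lower Bound on $\mathsf{SP}(P)$

For fixed $(Y,H)$, the inputs with $p\le\theta$ have $P$-measure at most $\theta$. Hence, for any output density $f_*(Y|H)$ and any $y$,
$$\mathbb P\big(p\le\theta,\ \log(f/f_*)\le y\ \big|\ H\big)\le\theta e^y.\tag{13}$$

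Choose $u\in(0,1)$ such that the ergodic rate at noise variance $\sigma^2/u$ is below $r$. Change the law of $H$ to that of $\sqrt uH$. Under the new law, Lemma 2(i) at noise variance $\sigma^2/u$, Chebyshev's inequality and (13) give $\mathbb P(p>\theta)\to1$, uniformly in $P$.

With probability tending to one under the new law, the ratio of the old density of $H$ to the new one is $\exp\{-QKN(u-1-\log u)+o(N^2)\}$. Let $u(r)$ be the value of $u$ at which that ergodic rate equals $r$. Letting $u\uparrow u(r)$, we get
$$\inf_P\mathsf{SP}(P)\ge e^{-N^2(E_{\rm f}(r)+o(1))},\qquad E_{\rm f}(r)=Q\beta\big(u(r)-1-\log u(r)\big).\tag{14}$$
The function $E_{\rm f}$ is decreasing, does not depend on $\alpha$, and tends to zero as $r\uparrow r_{erg}$.

### D. Inputs of Nearly Low Rank

Fix $r_0\in(0,r_{erg})$, and let $r\in[r_0,r_{erg})$. Choose $\varepsilon\le1$, and then $\kappa<\frac14\min(1,\beta,a)$, such that
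$$36\beta\varepsilon^2/\sigma^2\le r_0/4,\qquad4\kappa(1+1/a)\log(3\sqrt Q/\varepsilon)<r_0/4.$$
The same choices can be used for all $a\ge1$. Put $k=\lceil\kappa N\rceil$. Let $\mathcal D\subset\mathcal B$ consist of the inputs in which every block has at most $2k$ singular values above $\varepsilon\sqrt\tau$.

Each block of $X\in\mathcal D$ is within $\varepsilon\sqrt{N\tau}$ of a product $UZ$, where $U\in\mathbb C^{N\times2k}$, $\|U\|_{op}\le1$ and $\|Z\|\le\sqrt{NT}$. Take nets of these two norm balls with relative accuracy $\varepsilon/\sqrt Q$. This produces a set $\mathcal X$ with
$$\log|\mathcal X|\le4Qk(N+\tau)\log(3\sqrt Q/\varepsilon)\le NTr_0/4$$
for large $N$, such that each $X\in\mathcal D$ is within $3\varepsilon\sqrt{NT}$ of some $X'\in\mathcal X$.

Let $f_*$ be the uniform mixture of the densities $f(\cdot|X',H)$ over $X'\in\mathcal X$. With $\Xi=H(X-X')/\sigma$,
$$\log(f/f_*)\le\log|\mathcal X|+\|\Xi\|^2+2\,\mathrm{Re}\langle\Xi,W\rangle.$$
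Here $\mathbb E\|\Xi\|^2\le9\beta\varepsilon^2NT/\sigma^2$, and the last term is symmetric given $H$. By Markov's inequality, the right side is at most $NTr_0/2$ with probability at least $3/8$. So (13) gives
$$P(\mathcal D)\le3\,\mathsf{SP}(P)+6e^{-NTr_0/2}.\tag{15}$$

### E. Nearby Competitors

Let $X\notin\mathcal D$. Then some block satisfies $X_qX_q^\dagger\ge\varepsilon^2\tau UU^\dagger$ for an $N\times2k$ isometry $U$.

The matrix $H_qU$ is Gaussian. Its $k$th largest singular value is at least $b$, except with probability $e^{-N^2(L(b)-o(1))}$. Here $L(b)$ depends only on $b,\kappa,\beta$, and $L(b)\to\infty$ as $b\to0$. This follows from the Wishart large deviation principle: the closed sets $\{\mu:\mu([0,b^2])\ge1/2\}$ decrease to a set of measures with an atom, and the rate function has compact level sets.

Outside this exceptional event, $H_qX_q$ has $k$ singular values of size at least $\varepsilon b\sqrt\tau$. By invariance of $P$,
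$$\Pi\{\|\Delta\|^2<8\delta n\}\le\sup_B\ \mathbb P_V\big(\|H_qX_qV-B\|^2<8\delta n\sigma^2\big),$$
where $V$ is Haar unitary.

Project onto the $k$ leading left singular vectors of $H_qX_q$. The event on the right then forces at least $k/2$ vectors of a uniform orthonormal $k$-frame in $\mathbb C^\tau$ to lie in prescribed balls of radius $\varrho$, where
$$\varrho^2=\frac{16\delta\beta Q\sigma^2}{\kappa\varepsilon^2b^2}.$$

Given its predecessors, each frame vector $\xi$ is uniform on a sphere of complex dimension $d\ge\tau-k+1$. If the ball meets this sphere at $\xi_0$, then membership in the ball implies $1-|\langle\xi,\xi_0\rangle|^2\le4\varrho^2$. For $2\varrho\le1$, this event has probability $(4\varrho^2)^{d-1}\le(2\varrho)^\tau$. Consequently,
$$\Pi\{\|\Delta\|^2<8\delta n\}\le2^k(2\varrho)^{k\tau/2}\le e^{-NT(r_{erg}+1)}\tag{16}$$
for large $N$, once $\delta\le1$ is so small that $\frac\kappa{2Q}\log\frac1{2\varrho}\ge r_{erg}+2$.

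### F. Completion of the Proof

We have $\min(1,Mp)\le2\min(1,p/\theta)$. Bound the latter minimum by $1$ on $\mathcal D$ and on the exceptional fading event, and use Lemma 3 elsewhere. By (15) and (16),
$$\mathsf{RCU}(P)\le\Big(6+\frac{74}{\delta^2}\Big)\mathsf{SP}(P)+e^{-N^2(E_c-o(1))},$$
$$E_c=\min\{L(b),\ \alpha r_0/2,\ \alpha,\ \alpha\beta\delta^2/4\},$$
uniformly in $P$. By (14), the remainder is eventually below $\mathsf{SP}(P)$ whenever $E_{\rm f}(r)<E_c$.

For fixed $\alpha$, take $r_0=r_{erg}/2$ and choose $b$ with $L(b)\ge1$. Then $E_c>0$, so the condition holds on an interval $(r_c,r_{erg})$.

For the last assertion, fix any $r_0$ and choose $b$ with $L(b)>E_{\rm f}(r_0)$. The constants $\varepsilon,\kappa,b,\delta$ can be chosen independently of $\alpha\ge Q$. So $E_c>E_{\rm f}(r_0)$ for large $\alpha$, and we may take $r_c=r_0$. ∎

## Appendix D: Proof of Theorem 3

Along any regular sequence, Lemma 2(ii)–(iii) with $t$ of order $1/N$ shows that $(\imath-\mathbb E\imath)/T$ converges in law to $\mathcal N(0,v)$. In case (b), take $t$ of order $\delta_N$ and apply the Gärtner–Ellis theorem [13, Theorem 2.3.6] at speed $N^2\delta_N^2$. Together these give
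$$\mathbb P(\imath-\mathbb E\imath\le-NT\delta_N+\zeta_N)=\begin{cases}\Phi(-x/\sqrt v)+o(1)&\text{in case (a)},\\ e^{-(1+o(1))N^2\delta_N^2/(2v)}&\text{in case (b)},\end{cases}\tag{17}$$
whenever $\zeta_N=o(N+N^2|\delta_N|)$.

Put $y_N=N^{1/2}+N^2|\delta_N|^{3/2}$. Then $y_N=o(N+N^2|\delta_N|)$, and $e^{-y_N}$ is negligible compared with (17).

### A. Achievability

Condition a standard Gaussian input on the following three events:

- $NT-1\le\|X\|^2\le NT$;
- $\|X_q\|_{op}\le(2+a^{-1/2})\sqrt\tau$ for all $q$;
- all $b_{q,1}$ and $b_{q,2}$ are within $\eta_N$ of $1$ and $1+1/a$ respectively, where $\eta_N\to0$ slowly.

The norm and direction of a Gaussian input are independent, so the intersection has probability of order $1/N$. The output density is therefore at most $O(N)f_0$. Shannon's achievability bound (see [8]) gives
$$\epsilon_N\le\sup_X\mathbb P\big(\imath(X)\le\log M+y_N+O(\log N)\big)+e^{-y_N},$$
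with the supremum over the conditioning set. Every sequence from this set is regular and has $\mathbb E\imath=NTr_{erg}+O(1)$. So (17) gives both upper bounds.

### B. Construction of an Output Law

For any subprobability density $f_*(Y|H)$, the information-spectrum converse [17] states that
$$\epsilon_N\ge\inf_{X\in\mathcal B}\mathbb P\big(\log(f/f_*)\le\log M-y_N\big)-e^{-y_N}.\tag{18}$$
We build $f_*$ in two steps.

*Removing large singular values.* Fix $1/4$-nets of the unit spheres of $\mathbb C^N$ and $\mathbb C^\tau$. If a block has $\|X_q\|_{op}>L\sqrt\tau$, there are net points $u,w$ with $\mathrm{Re}\,u^\dagger X_qw\ge L\sqrt\tau/2$. Subtracting $\frac12L\sqrt\tau\,uw^\dagger$ from that block lowers $\|X\|^2$ by at least $L^2\tau/4$. Repeating this gives $X=X'+\tilde X$ with $\|\tilde X_q\|_{op}\le L\sqrt\tau$ for all $q$.

Each step has at most $n_0=Q\,9^{2(N+\tau)}$ possibilities. Give each sequence of $j\ge0$ steps the weight $\pi=2^{-j-1}n_0^{-j}$. The weights sum to at most one. Choose the constant $L$ so that $\log(2n_0)\le gL^2\tau/8$. The sequence that produces $X'$ then satisfies
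$$-\log\pi\le\tfrac g2\big(\|X\|^2-\|\tilde X\|^2\big)+\log2.\tag{19}$$

*Testing the output spectrum.* Let $\lambda_{q,i}$ be the eigenvalues of $\tilde Y_q\tilde Y_q^\dagger/\tau$, and put $L_0=(L+2+\sqrt{\beta/a})^2$. Define the vector $\varphi$ by
$$\varphi_{q,j}=\frac1N\sum_i\min(\lambda_{q,i},L_0)^j,\qquad j=1,2.$$
It is an $O(1/N)$-Lipschitz function of $\tilde Y$. Its mean $\bar\varphi$ under $f_0$ satisfies $\bar\varphi_{q,1}\to\beta$ and $\bar\varphi_{q,2}\to\beta+\beta^2/a$. By Gaussian concentration, for a small constant $c_0>0$,
$$f_1=\tfrac12f_0\exp\big(c_0N^2\|\varphi-\bar\varphi\|^2\big)$$
is a subprobability density.

Now set $f_*(Y|H)=\sum\pi\,f_1(Y-HX'|H)$, summing over all sequences of steps. When $X$ is sent, $Y-HX'$ is the output corresponding to $\tilde X$. Keep only this term of the mixture, and use (19) and Lemma 2(i). For large $N$,
$$\log\frac f{f_*}\le NTr_{erg}+\big[\imath(\tilde X)-\mathbb E\imath(\tilde X)\big]-c_0N^2\|\varphi-\bar\varphi\|^2+O(1),\tag{20}$$
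where $\varphi$ is evaluated at the output of $\tilde X$.

### C. Evaluation of the Converse

Take any sequence of inputs in $\mathcal B$. The associated sequence $\tilde X$ is bounded, so after passing to a subsequence we may assume that all $b_{q,j}(\tilde X)$ converge. If $\tilde X$ is regular, drop the $\varphi$ term in (20). Then (17) gives the required lower bound on the probability in (18).

Suppose that $\tilde X$ is not regular. We show that $\varphi$ stays away from $\bar\varphi$.

The matrices $A_q$ and $R_q$ are blocks of Lipschitz functions of the Hermitian matrix $\begin{pmatrix}0&H_q\\H_q^\dagger&0\end{pmatrix}$. They are therefore Lipschitz in $H_q$ for the Frobenius norm. The Poincaré inequality gives
$$\operatorname{Var}\varphi_{q,j}=O(N^{-2})\Big(1+\frac{\|\tilde X_q\|_{op}^2+\mathbb E\|W_q\|_{op}^2}N\Big)=O(N^{-2}).$$
Since $\|\tilde Y_q\|_{op}\le L\sqrt\tau+\|W_q\|_{op}$, the truncation at $L_0$ changes the means by only $o(1)$. Thus
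$$\mathbb E\varphi_{q,1}=\beta+g(b_{q,1}-1)+o(1).\tag{21}$$

For the second statistic, drop the index $q$, and write $\Sigma=\tilde X\tilde X^\dagger$ and $B=I-AA^\dagger$. Wick's formula gives
$$\begin{aligned}\mathbb E_W\operatorname{tr}(\tilde Y\tilde Y^\dagger)^2={}&\operatorname{tr}(\Gamma\Sigma\Gamma\Sigma)+2\tau\operatorname{tr}\big((\Gamma-\Gamma^2)\Sigma\big)+2\operatorname{tr}(\Gamma\Sigma)\operatorname{tr}B\\&+\tau^2\operatorname{tr}B^2+\tau(\operatorname{tr}B)^2 .\end{aligned}$$
Averaging over the Haar eigenvectors of $\Gamma$,
$$\frac{\mathbb E\operatorname{tr}(\Gamma\Sigma\Gamma\Sigma)}{N\tau^2}=g^2b_2+(g_2-g^2)b_1^2+o(1).$$
Also, $\operatorname{tr}B/N\to\beta-g$ and $\operatorname{tr}B^2/N\to\beta-2g+g_2$. Hence, if $b_{q,1}\to1$,
$$\mathbb E\varphi_{q,2}=\beta+\frac{\beta^2}a+g^2\Big(b_{q,2}-1-\frac1a\Big)+o(1).\tag{22}$$

As $g>0$, (21) and (22) show that $\|\varphi-\bar\varphi\|$ converges in probability to a positive constant. By Lemma 2(ii), the bracket in (20) is $O(N)$ in probability. On the other hand, $\log M-y_N=NTr_{erg}+o(N^2)$. So the probability in (18) tends to one along this subsequence.

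Every sequence of inputs thus has a subsequence along which the required lower bound holds. The bound therefore holds for the infimum in (18), which proves (a) and (b). ∎
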